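\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Pv}{\mathbb P}
\newcommand{\Ev}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ind}{\mathbf 1}
\newcommand{\CG}{\mathcal G}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\hM}{\widehat M}
\newcommand{\toindis}{\xrightarrow{\ d\ }}

\begin{document}
\title[Weighted distances beyond explosion]{Beyond explosion: limit laws for weighted distances in Geometric Inhomogeneous Random Graphs}
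\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first passage percolation on geometric inhomogeneous random graphs, hyperbolic random graphs and scale-free percolation with degree exponent $\tau\in(2,3)$. Komj\'athy and Lodewijks proved that typical weighted distances converge in distribution when the edge-lengths are explosive. We remove the condition on the edge-lengths. For \emph{every} edge-length distribution, the typical distance is tight around a deterministic centring. Whenever the support starts at zero, the centred distance converges in distribution to the sum of two i.i.d.\ renormalised explosion times.

For power laws with a mild bound on the slowly varying factor, the centring is explicit. It is the known sum of quantiles plus a new term, the Shannon entropy of the gaps between these quantiles. In particular, the distance is tight around the known sum if and only if this entropy is finite. Under the same bound we find the subsequential limit laws for edge-lengths bounded away from zero, which includes graph distances.
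\end{abstract}
\maketitle

\section{Introduction}

Many social, technological and biological networks have heavy-tailed degrees, short distances and a large number of triangles. Spatial random graphs with vertex-weights reproduce these three features at once. Standard examples are hyperbolic random graphs (HRG) \cite{Kri}, geometric inhomogeneous random graphs (GIRG) \cite{BKL1} and scale-free percolation (SFP) \cite{DHH}. When the degrees follow a power law with exponent $\tau\in(2,3)$, typical graph distances in these models grow like $2\log\log n/|\log(\tau-2)|$, see \cite{ABF,BKL2,HK}.

A basic model for spreading on a network is first passage percolation. Each edge receives an independent copy of a random length $L\ge0$, and $d_L(u,v)$ is the least total length of a path from $u$ to $v$. For $\tau\in(2,3)$ the relevant feature of $L$ is the behaviour of its distribution function $F_L$ near $b:=\inf\operatorname{supp}L$. Put
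\begin{equation}\label{eq:ak}
\rho:=\frac1{\tau-2},\qquad a_k:=F_L^{(-1)}\big(\e^{-\rho^k}\big),\qquad Q_k:=\sum_{i=1}^ka_i,\qquad K_n:=\lfloor\log_\rho\log n\rfloor .
\end{equation}
The law of $L$ is called \emph{explosive} if $\sum_ka_k<\infty$, and \emph{conservative} otherwise. The terms come from branching processes \cite{ADGO}. For explosive $L$, Komj\'athy and Lodewijks \cite{KL} showed that the distance between two typical vertices of a GIRG or HRG converges in distribution to the sum of two i.i.d.\ explosion times. They proved the analogue for SFP as well.

Less is known for conservative $L$. The first order $d_L(u,v)/(2Q_{K_n})\to1$ was found by van der Hofstad and Komj\'athy \cite{HK} for SFP, and by Adriaans and Komj\'athy \cite{AK} for the configuration model. Problem 2.10 of \cite{AK} asks when $d_L(u,v)-2Q_{K_n}$ is tight, and whether it converges. The closest result is due to Jorritsma and Komj\'athy \cite{JK}. They prove tightness around the corresponding sum in preferential attachment models under a condition equivalent to
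\begin{equation}\label{eq:JK}
\sum_{k\ge1}\frac{a_k-b}{k}<\infty ,
\end{equation}
and they point out that their method applies to static models too. We therefore regard the first order, and tightness under \eqref{eq:JK}, as known for GIRG. It is suggested in \cite{JK} that \eqref{eq:JK} is merely technical. We are not aware of any limit law in the conservative case for the spatial models.

\emph{Our contribution} is to determine the typical distance up to a tight error for every $L$, and to identify the law of that error. We first give the result informally.

\medskip
\begin{mdframed}
\begin{theorem}[Meta-Theorem]
Consider GIRG, HRG or SFP with $\tau\in(2,3)$ and an arbitrary edge-length distribution. Let $u,v$ be typical vertices of the giant component. There is a deterministic sequence $m_n$ such that $d_L(u,v)-2m_n$ is tight. If $b=0$, then $d_L(u,v)-2m_n$ converges in distribution to the sum of two i.i.d.\ finite random variables.

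If the weights are close to a pure power law, one can take
\[
m_n=\sum_{k=1}^{K_n}\Big(a_k+(a_k-a_{k+1})\log_\rho\frac1{a_k-a_{k+1}}\Big).
\]
In that case, if $b>0$, convergence holds along subsequences on which the fractional part of $\log_\rho\log n$ converges to a limit outside a countable set.
\end{theorem}
\end{mdframed}
\medskip

The second term in $m_n$ can diverge. So in these models \eqref{eq:JK} can be weakened, but it cannot be dropped.

\subsection*{Notation}
We write whp for `with probability tending to one as $n\to\infty$', and $F_L^{(-1)}(y):=\inf\{x:F_L(x)\ge y\}$. The norm $\|\cdot\|$ is the maximum norm. Paths are self-avoiding, walks need not be, and $|\pi|_L$ is the total length of $\pi$. Constants $c,C>0$ may change from line to line and never depend on $n$. We set $0\log(1/0):=0$.

\section{Model and results}

We define the GIRG on a space of volume $n$, and identify vertices with their positions.

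\begin{definition}[GIRG]
Let $\mathcal X_n$ be the $d$-dimensional cube or torus of volume $n$. The graph $G_n$ has $n$ vertices with i.i.d.\ uniform positions in $\mathcal X_n$ and i.i.d.\ weights $W_x$ distributed as $W^{(n)}\ge1$. Given all positions and weights, each pair $x,y$ is joined independently with a probability $g_n(x,y)$, which may depend on all of them. The edges carry i.i.d.\ copies of a random variable $L\in[0,\infty)$.
\end{definition}

\begin{definition}[Extended GIRG]
The vertices of $G_\infty$ are the points of a unit-intensity Poisson process on $\R^d$, together with a root $o$ at the origin. They have i.i.d.\ weights distributed as $W=W^{(\infty)}\ge1$. Pairs are joined independently with probability $g_\infty(x,y)=h(x-y,W_x,W_y)$, where $h$ is a measurable function that makes $g_\infty$ symmetric. The edges carry i.i.d.\ copies of $L$. Let $\CE$ be the event that the component of $o$ is infinite.
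\end{definition}

\begin{assumption}[Weights]\label{as:W}
We have $\Pv(W>w)=\ell(w)w^{-(\tau-1)}$, with $\tau\in(2,3)$ and $\ell$ slowly varying, and $W^{(n)}\to W$ in total variation. Further, $\Pv(W^{(n)}>w)\le C\,\Pv(W>w)$ for all $w$, and $\Pv(W^{(n)}>w)\ge\Pv(W>w)/C$ whenever $\Pv(W>w)\ge1/n$.
\end{assumption}

\begin{assumption}[Connection probabilities]\label{as:g}
There are $\alpha>1$, $\gamma\in(0,1)$ and $C\ge1$ such that, for all $n\le\infty$,
\begin{equation}\label{eq:g}
\frac1C\,\e^{-(\log W_xW_y)^\gamma}\,\ind\Big\{\|x-y\|^d\le\frac{W_xW_y}C\Big\}\le g_n(x,y)\le C\min\Big\{1,\Big(\frac{W_xW_y}{\|x-y\|^d}\Big)^\alpha\Big\}.
\end{equation}
For a uniformly chosen vertex $u$ of $G_n$ and each fixed $R$, the sum of $|g_n(x,y)-h(x-y,W_x,W_y)|$ over all pairs within distance $R$ of $u$ tends to zero in probability.
\end{assumption}

Assumption \ref{as:g} covers the connection probabilities of \cite{KL}, including the threshold case. Assumption \ref{as:W} ties the tail of $W^{(n)}$ to that of $W$ more closely than \cite{KL} does, because our centring is computed from the tail of $W$. This is no restriction when $W^{(n)}=W$, nor for HRG. For the explicit formulas we shall also assume, after increasing $\gamma<1$ if necessary, that
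\begin{equation}\label{eq:R}
|\log\ell(w)|\le C\big(1+(\log w)^\gamma\big)\qquad\text{for }w\ge1.\tag{R}
\end{equation}
Conditions of this kind go back to Davies \cite{Dav} and are also used in \cite{AK}.

\subsubsection*{The centring}
We call $\om_x:=\log W_x$ the \emph{level} of $x$. Fix $\eta\in(\gamma,1)$ and $1<\rho_-<\rho<\rho_+$ with $\lambda:=\rho_+^\eta<\rho_-$. By Karamata's representation theorem \cite[Theorem 1.3.1]{BGT}, there is a $C^1$ function $\vp:\R\to\R$ with $\vp(0)=0$, $1/\rho_+\le\vp'\le1/\rho_-$, $\vp'(t)\to1/\rho$ as $t\to\infty$, and
\begin{equation}\label{eq:phi}
\big|\log\Pv(W>\e^t)+t+\vp(t)\big|\le C(1+t^\gamma)\qquad\text{for }t\ge0.
\end{equation}
We fix such a function. Under \eqref{eq:R} we take $\vp(t)=t/\rho$. Put $\psi:=\vp^{-1}$ and $q(s):=F_L^{(-1)}(\e^{-s})$ for $s>0$. The function $q$ is finite and non-increasing, and $q(s)\to b$ as $s\to\infty$.

\begin{definition}[Control problem]
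A \emph{control} is a finite, possibly empty, sequence $s_1,\dots,s_k>0$. Its \emph{cost} is $\sum_jq(s_j)$, and its \emph{orbit} from $t$ is given by $z_0=t$ and $z_j=\psi(z_{j-1}-s_j)$. For $t>0$, let $D(t,t')$ be the infimum of the costs of controls whose orbit from $t$ ends at some $z_k\ge t'$. Set $m(t):=D(1,t)$.
\end{definition}

\subsection*{Results}
In $G_\infty$, let
\[
T(t):=\inf\{d_L(o,x):\om_x\ge t\}
\]
be the time needed to reach level $t$. Below, $u,v$ are independent uniform vertices of $G_n$, and statements about the law of $d_L(u,v)$ are conditional on $d_L(u,v)<\infty$. We shall see that $\Pv(\CE)>0$, and that this conditioning is asymptotically the same as choosing $u,v$ in the giant component.

\begin{theorem}[Distances in GIRG with arbitrary edge-lengths]\label{th:main}
Let Assumptions \ref{as:W} and \ref{as:g} hold.
\begin{enumerate}
\item[(i)] For every $L$, the sequence $d_L(u,v)-2m(\log n)$ is tight.
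\item[(ii)] If $b=0$, then $Y:=\lim_{t\to\infty}(T(t)-m(t))$ exists and is finite a.s.\ on $\CE$, and
\[
d_L(u,v)-2m(\log n)\toindis Y^{(1)}+Y^{(2)},
\]
where $Y^{(1)},Y^{(2)}$ are i.i.d.\ copies of $Y$ conditioned on $\CE$.
\end{enumerate}
\end{theorem}

For explosive $L$ the limit $m(\infty)$ is finite and $Y+m(\infty)$ is the explosion time of $o$. Part (ii) is then the limit law of \cite[Theorem 2.12]{KL}.

To make the centring explicit, recall \eqref{eq:ak} and set
\[
p_k:=a_k-a_{k+1},\qquad M_k:=Q_k+\sum_{i=1}^kp_i\log_\rho\frac1{p_i},\qquad \mathbf H(L):=\sum_{i\ge1}p_i\log_\rho\frac1{p_i}.
\]

\begin{theorem}[The entropy correction]\label{th:entropy}
Assume in addition \eqref{eq:R}. Then $m(\log n)-M_{K_n}$ is bounded, and it converges if $b=0$. Hence $d_L(u,v)-2M_{K_n}$ is tight for every $L$, and it converges in distribution if $b=0$. The sequence $d_L(u,v)-2Q_{K_n}$ is tight if $\mathbf H(L)<\infty$, and tends to $+\infty$ in probability if $\mathbf H(L)=\infty$.
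\end{theorem}

When $b>0$, each edge costs a non-vanishing amount, so the fractional part $\theta_n:=\log_\rho\log n-K_n$ enters the limit.

\begin{theorem}[Edge-lengths bounded away from zero]\label{th:periodic}
Let Assumptions \ref{as:W}, \ref{as:g} and \eqref{eq:R} hold, and let $b>0$. A.s.\ on $\CE$ there is a non-decreasing function $\Psi:\R\to\R$ with $\Psi(\xi+1)=\Psi(\xi)+b$ such that
\[
\lim_{k\to\infty}\big(T(\rho^{k+\xi})-M_k\big)=\Psi(\xi)
\]
at all its continuity points. Let $\Psi_1,\Psi_2$ be i.i.d.\ copies of $\Psi$ conditioned on $\CE$, and put
\[
Z(\theta):=b+\inf\big\{\Psi_1(\xi_1)+\Psi_2(\xi_2):\ \rho^{\xi_1}+\rho^{\xi_2}=\rho^\theta,\ |\xi_1-\xi_2|\le1\big\}.
\]
Suppose that $Z$ is a.s.\ continuous at $\theta$, which holds for all but countably many $\theta$. Then $d_L(u,v)-2M_{K_n}\toindis Z(\theta)$ along every subsequence with $\theta_n\to\theta$.
\end{theorem}

The other two models are defined in Sections \ref{s:sfp} and \ref{s:hrg}.

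\begin{theorem}[SFP and HRG]\label{th:models}
Theorems \ref{th:main}--\ref{th:periodic} hold for SFP with degree exponent $\tau\in(2,3)$, with $u=0$, $v\in\Z^d$ and $n:=\|v\|^d\to\infty$. They also hold for HRG with $\tau\in(2,3)$, both in the threshold version and at temperature $T_H\in(0,1)$. For HRG, condition \eqref{eq:R} is always satisfied.
\end{theorem}

\subsection{Discussion and open problems}
Theorem \ref{th:entropy} answers, for the spatial models, the question on weighted distances in \cite[Problem 2.10]{AK}. Condition \eqref{eq:JK} is equivalent to $\sum_kp_k\log k<\infty$, which implies $\mathbf H(L)<\infty$. The converse fails: take $p_k=j^{-2}$ if $k=2^j$ with $j\ge1$, and $p_k=0$ otherwise.

For an example with infinite entropy, let $F_L(x)=\exp(-\exp(\e^{1/x}))$ near zero. This law is mentioned in \cite{JK} as violating \eqref{eq:JK}. Here $a_k=1/\log(k\log\rho)$ for large $k$, so $M_k-Q_k-\log_\rho\log k$ converges. Under \eqref{eq:R} we conclude that
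\[
d_L(u,v)-2Q_{K_n}-\frac{2\log\log\log\log n}{|\log(\tau-2)|}
\]
converges in distribution.

For $L\equiv1$, Theorem \ref{th:periodic} gives the fluctuations of graph distances. It is the spatial counterpart of the theorem of van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ} for the configuration model. For that model, tightness with $L=1+X$ and explosive $X$ was proved in \cite{BHK}.

Some questions remain open. If $b>0$ and \eqref{eq:R} fails, we prove only tightness. We do not know when the exceptional set in Theorem \ref{th:periodic} is empty. We do not study the number of edges on the optimal path, nor the non-spatial models of \cite{AK,JK}.

\subsection{Overview of the proof}
A vertex of level $t$ has roughly $\exp(t-\vp(t')-s)$ neighbours of level at least $t'$ along edges of length at most $q(s)$. So one can move from level $t$ to level $\psi(t-s)$ at the price $q(s)$. A shorter edge means a smaller gain in level, and $D$ is the value of this trade-off.

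\emph{Lower bound.} We give each path a score. One first moment computation shows that, for all paths at once, the score dominates the level of the endpoint. This forces the score to obey the recursion of the control problem up to a small error. Since $\psi$ is expanding, all errors together are absorbed by a slight increase of the initial level. The argument is a weighted form of the truncated path counting in \cite{DMM}.

\emph{Upper bound.} We show that every control can be followed in the graph, after a slight decrease of the initial level. This refines the constructions through layers of increasing weight in \cite{HHZ,HK,KL,JK}. A sprinkling argument, in the spirit of \cite{BKL2,JK}, joins both bounds to the neighbourhood of the root.

\emph{The centring.} Under \eqref{eq:R}, the constraint on a control becomes Kraft's inequality. The entropy then appears exactly as in Shannon's source coding theorem \cite[Chapter 5]{CT}.

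\subsection{Structure of the paper}
Section \ref{s:control} treats the control problem. In Section \ref{s:key} we state three key propositions and derive Theorem \ref{th:main} from them. They are proved in Sections \ref{s:lower}--\ref{s:reach}. Section \ref{s:periodic} proves Theorem \ref{th:periodic}, and Sections \ref{s:sfp} and \ref{s:hrg} prove Theorem \ref{th:models}.

\section{The control problem and the entropy correction}\label{s:control}

Orbits are monotone in their starting point. Hence $D(t,t')$ is non-increasing in $t$ and non-decreasing in $t'$, and $D(t,t'')\le D(t,t')+D(t',t'')$.

\begin{lemma}[Approximate additivity]\label{l:add}
For every $B\ge1$ there is $C_B$ such that, for $1\le t\le t'$ and $y,y'\in[1/B,B]$,
\[
\big|D(yt,y't')-m(t')+m(t)\big|\le C_B\,q(t/C_B).
\]
If $L$ is explosive, then $m$ is bounded.
\end{lemma}

\begin{proof}
Let $\beta:=(1-1/\rho_-)/2$. The choice $s_j=\beta z_{j-1}$ gives $z_j\ge z_{j-1}(1+\rho_-)/2$. Thus $D(t,Bt)\le C_Bq(\beta t)$ for all $t>0$. Also $m(t)\le\sum_{j\ge0}q(\beta((1+\rho_-)/2)^j)$, and by the monotonicity of $q$ this series converges when $\sum_ka_k<\infty$.

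By the triangle inequality it remains to treat $y=y'=1$. We have $m(t')\le m(t)+D(t,t')$. In an orbit from $1$, the first value that is at least $t$ is at most $\rho_+t$. Therefore
\[
m(t')\ge m(t)+D(\rho_+t,t')\ge m(t)+D(t,t')-Cq(\beta t).\qedhere
\]
\end{proof}

In the rest of this section we assume \eqref{eq:R}, so that $\psi(t)=\rho t$. If we number the steps of a control by $i=k+1,\dots,k'$, its orbit satisfies
\begin{equation}\label{eq:budget}
\rho^{-k'}z_{k'}=\rho^{-k}z_k-\rho\sum_{i=k+1}^{k'}s_i\rho^{-i}.
\end{equation}

\begin{lemma}[Optimal cost for a given budget]\label{l:entropy}
Fix $y>0$. As $k\to\infty$, uniformly in $k'\ge k$,
\[
\inf\Big\{\sum_{i=k+1}^{k'}q(s_i):\ s_i>0,\ \sum_{i=k+1}^{k'}s_i\rho^{-i}\le y\Big\}=M_{k'}-M_k+o(1).
\]
\end{lemma}

\begin{proof}
Let $I:=\{k+1,\dots,k'\}$. Since $a_i=b+\sum_{j\ge i}p_j$, the $p_j$ are summable and
\begin{equation}\label{eq:suma}
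\sum_{i\in I}a_i=b|I|+\sum_{j>k}p_j\big(\min\{j,k'\}-k\big).
\end{equation}

\emph{Lower bound.} For $j>k$, let $i_j$ be the first $i\in I$ with $s_i>\rho^j$, and let $i_j:=k'+1$ if there is none. As $q(s)\ge b+\sum_{j>k}p_j\ind\{s\le\rho^j\}$, we obtain from \eqref{eq:suma}
\begin{equation}\label{eq:excess}
\sum_{i\in I}\big(q(s_i)-a_i\big)\ge\sum_{j>k}p_j\big(i_j-1-\min\{j,k'\}\big).
\end{equation}
If $i_j\le k'$, then $\rho^j<s_{i_j}\le y\rho^{i_j}$. So the terms with $j>k'$ contribute at least $-|\log_\rho y|\sum_{j>k}p_j=o(1)$. For the other terms we have the Kraft-type inequality
\[
\sum_{j\in I}\rho^{j-i_j}\le\sum_{i\in I}\ \sum_{j:\,\rho^j<s_i}\rho^{j-i}+\sum_{j\le k'}\rho^{j-k'-1}\le\frac{\rho y+1}{\rho-1}=:B.
\]
With $P:=\sum_{j\in I}p_j=o(1)$, Jensen's inequality gives $\sum_{j\in I}p_j\log_\rho(\rho^{j-i_j}/p_j)\le P\log_\rho(B/P)$. Hence the terms with $j\in I$ in \eqref{eq:excess} sum to at least $\sum_{j\in I}p_j\log_\rho(1/p_j)-o(1)$.

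\emph{Upper bound.} Fix an integer $N\ge1$. Let $N_j:=\lceil\log_\rho(1/p_j)\rceil$, which is non-negative for large $j$ and infinite if $p_j=0$. For $i\in I$ choose
\[
s_i:=\rho^{k-N}+\sum_{j\ge k-N}\rho^{j+1}\ind\{i\ge j+N_j\}.
\]
Then $\sum_{i\in I}s_i\rho^{-i}\le(\rho^{-N}+\rho^2\sum_{j\ge k-N}p_j)/(\rho-1)$, which is at most $y$ if first $N$ and then $k$ is large. For $s\ge\rho^{k-N}$ we have $q(s)\le b+\sum_{j\ge k-N}p_j\ind\{s<\rho^{j+1}\}$. Moreover, $s_i<\rho^{j+1}$ forces $i<j+N_j$. The number of such $i\in I$ is at most $N_j$ for $j\le k$, at most $j-k+N_j$ for $j\in I$, and at most $k'-k$ for $j>k'$. By \eqref{eq:suma},
\[
\sum_{i\in I}\big(q(s_i)-a_i\big)\le\sum_{j=k-N}^{k'}p_jN_j\le\sum_{j\in I}p_j\log_\rho\frac1{p_j}+o(1).\qedhere
\]
\end{proof}

Put $\hM(\xi):=M_{\lfloor\xi\rfloor}-b\lfloor\xi\rfloor$. Since $M_{k+1}-M_k\to b$, a bounded change of $\xi$ changes $\hM(\xi)$ by $o(1)$ as $\xi\to\infty$.

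\begin{corollary}\label{c:D}
Fix $\delta\in(0,1)$. For all large $\xi$ and all $\xi'\ge\xi$,
\[
b\lceil\xi'-\xi\rceil-\delta\le D(\rho^\xi,\rho^{\xi'})-\hM(\xi')+\hM(\xi)\le b\lceil\xi'-\xi+\delta\rceil+\delta.
\]
\end{corollary}

\begin{proof}
Let $k:=\lfloor\xi\rfloor$ and $z_k:=\rho^\xi$. By \eqref{eq:budget}, a control that reaches $\rho^{\xi'}$ has at least $\lceil\xi'-\xi\rceil$ steps and satisfies $\sum_is_i\rho^{-i}\le1$. Conversely, every control with $\lceil\xi'-\xi+\delta\rceil$ steps and $\sum_is_i\rho^{-i}\le(1-\rho^{-\delta})/\rho$ reaches $\rho^{\xi'}$. Now apply Lemma \ref{l:entropy}, noting that $M_j$ is non-decreasing for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:entropy} subject to Theorem \ref{th:main}]
By Lemma \ref{l:add} and Corollary \ref{c:D}, the function $\xi\mapsto m(\rho^\xi)-M_{\lfloor\xi\rfloor}$ is bounded for large $\xi$. If $b=0$, it satisfies the Cauchy criterion as $\xi\to\infty$. The remaining statements follow from Theorem \ref{th:main}, because $M_k-Q_k\to\mathbf H(L)$.
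\end{proof}

\section{Coupling and key propositions}\label{s:key}

We treat all $n\le\infty$ together. For $n=\infty$ we put $u:=o$ and $\log n:=\infty$. Write
\[
\Lambda_R(x):=\{y:\|y-x\|^d\le\e^R\}
\]
for the set of vertices in a box around $x$. The parameters $r$ and $R$ are large integers.

Give each pair of vertices an independent uniform variable $U_{xy}$ on $[0,1]$ and an independent standard exponential \emph{mark} $\sigma_{xy}$. The edge $xy$ is present if $U_{xy}\le g_n(x,y)$, and its length is $q(\sigma_{xy})$, which has the law of $L$. The graph then lies between the two graphs defined by the bounds in \eqref{eq:g}. We use the larger graph for all first moments and the smaller one to find edges. In $G_\infty$, first moments are computed by the Mecke formula.

By \eqref{eq:phi} and Assumption \ref{as:W},
\begin{align}
\Pv(\log W^{(n)}>t)&\le\exp\big(-t-\vp(t)+C(1+t^\gamma)\big),\label{eq:tailup}\\
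\Pv(t<\log W^{(n)}\le t+R)&\ge\exp\big(-t-\vp(t)-CR^\gamma\big).\label{eq:taillow}
\end{align}
The first bound holds for all $t\ge0$. The second holds for large $R$ when $0\le t\le2\rho_+R$ and $t+\vp(t)\le\log n-R^\eta/2$.

\begin{claim}\label{cl:short}
There is an integer $A$ such that, with probability at least $1-C\e^{-cR}$:
\begin{itemize}
\item[(G1)] every $x\in\Lambda_R(u)$ has $\om_x\le R$, and all its neighbours lie in $\Lambda_{AR}(u)$.
\end{itemize}
\end{claim}

\begin{proof}
Decreasing $\alpha$ preserves \eqref{eq:g}, so we may assume that $1<\alpha<\tau-1$. Then $\Ev[(W^{(n)})^\alpha]\le C$. Since $\Ev|\Lambda_R(u)|\le C\e^R$, the expected number of $x\in\Lambda_R(u)$ with $\om_x>R$ is at most $C\e^{(1-\alpha)R}$. For $V>\e^R$, the expected number of edges $xy$ with $x\in\Lambda_R(u)$ and $\|x-y\|^d>V$ is at most $C\e^RV^{1-\alpha}$. Take $V=\e^{(A-1)R}$ with $A$ large.
\end{proof}

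The next claim is a form of the local convergence in \cite{KL,HHM}.

\begin{claim}\label{cl:coupling}
There are $R_n\to\infty$ and couplings of $(G_n,u,v)$ with two independent copies $G^{(1)},G^{(2)}$ of $G_\infty$ such that the following holds whp. The sets $\Lambda_{R_n}(u)$ and $\Lambda_{R_n}(v)$ are disjoint. The subgraphs that they induce, with weights and marks, are translates of those induced by $\Lambda_{R_n}(o)$ in $G^{(1)}$ and $G^{(2)}$.
\end{claim}

\begin{proof}
Fix $R$. Whp the two boxes are disjoint and do not meet the boundary. The positions and weights inside them converge in total variation to those in two independent copies of $G_\infty$. Use the same variables $U_{xy},\sigma_{xy}$ for corresponding pairs. By the last part of Assumption \ref{as:g}, the edge sets agree whp. A diagonal argument gives $R_n$.
\end{proof}

\emph{Key propositions for Theorem \ref{th:main}.}
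Call $\pi=(x_0,\dots,x_k)$ an \emph{$R$-path from $u$} if $x_0\in\Lambda_R(u)$ and $u\notin\{x_1,\dots,x_k\}$. Let $\sigma_i$ be the mark of its $i$th edge. Its \emph{score} after $j$ steps is
\begin{equation}\label{eq:score}
\mu_j=\mu_j(\pi):=2R+\om_{x_0}+\sum_{i=1}^j\big(f(\om_{x_i})-\sigma_i+\sigma_i^\eta\big),\qquad f(t):=t-\vp(t)+t^\eta+C_0,
\end{equation}
with a constant $C_0>0$ chosen in \eqref{eq:C0}. Consider two further events.
\begin{itemize}
\item[(G2)] Every $R$-path from $u$ satisfies $\om_{x_j}\le\mu_j$ for all $j$.
\item[(G3)] Let $x\in\Lambda_R(u)$ and $s,t'\ge0$, and put $t:=s+\vp(t')+R^\eta$. If $t\le\om_x\le R$ and $t+t'\le\log n$, then $x$ has a neighbour $y$ with $\om_y\ge t'$, $\sigma_{xy}\ge s$ and $\|x-y\|^d\le\e^{t+t'}$.
\end{itemize}
Let $\CG_r(u)$ be the event that (G1)--(G3) hold for all integers $R\ge r$.

\begin{proposition}[Lower bound]\label{p:lower}\
\begin{enumerate}
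\item[(a)] (G2) holds with probability at least $1-C\e^{-R}$.
\item[(b)] On (G2), every $R$-path from $u$ satisfies
\begin{equation}\label{eq:rec}
\sigma_j\le C(1+\mu_{j-1}),\qquad\mu_j\le\psi\big(\mu_{j-1}-\sigma_j+C(1+\mu_{j-1})^\eta\big).
\end{equation}
If $\ve\in(0,1]$, $i\le j$ and $t\ge\max\{\mu_i,t_0(\ve)\}$, then $|(x_i,\dots,x_j)|_L\ge D((1+\ve)t,\mu_j)$.
\item[(c)] Fix $R$ and $\delta>0$. Whp on $\CG_R(u)\cap\CG_R(v)$ the following holds in $G_n$. Let $\pi$ be an $R$-path from $u$ with $k$ edges whose reversal $\bar\pi$ is an $R$-path from $v$. Then there are $0\le i<k$ and $t_1,t_2>0$ with
\[
\mu_i(\pi)\ge t_1,\qquad\mu_{k-1-i}(\bar\pi)\ge t_2,\qquad t_1+t_2=\rho^{-\delta}\log n,\qquad t_1/t_2\in[1/\rho,\rho].
\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Upper bound]\label{p:upper}\
\begin{enumerate}
\item[(a)] (G3) holds with probability at least $1-C\e^{-R}$.
\item[(b)] Fix $\ve\in(0,1)$ and an integer $B\ge1$. For $r\ge r_0(\ve,B)$ the following holds on $\CG_r(u)$. If $x\in\Lambda_{Br}(u)$, $r/B\le t\le\om_x$ and $t'\le\frac12\log n$, then
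\[
\inf\{d_L(x,y):\om_y\ge t'\}\le D((1-\ve)t,t').
\]
\item[(c)] Fix $\ve>0$. Whp in $G_n$, we have $d_L(x,x')\le2q(\sqrt{\log n})$ for all vertices $x,x'$ for which some $t\ge0$ satisfies
\[
t\le\frac{1-\ve}{\tau-1}\log n,\qquad\om_x+t\ge(1+\ve)\log n,\qquad\om_{x'}\ge\vp(t)+\ve\log n.
\]
\end{enumerate}
\end{proposition}

Claim \ref{cl:short} and the two parts (a) give $\Pv(\CG_r(u))\ge1-C\e^{-cr}$, uniformly in $n$.

\begin{proposition}[Reaching a high level]\label{p:reach}
There is an integer $A'$ such that the following holds in $G_\infty$ on $\CE$, outside an event of probability at most $C\e^{-cr}$.
\begin{enumerate}
\item[(a)] $T(r)<\infty$. The root, all $x$ with $d_L(o,x)<T(r)-q(r)$, and all their neighbours lie in $\Lambda_{A'r}(o)$.
\item[(b)] A path inside $\Lambda_{A'r}(o)$ of length at most $T(r)+q(r)$ joins $o$ to a vertex of level at least $r$.
\item[(c)] If $b>0$, then all $x$ with $d_L(o,x)\le T(r)$ lie in $\Lambda_{A'r}(o)$.
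\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main} subject to Propositions \ref{p:lower}--\ref{p:reach}]
Throughout, $R:=A'r$.

\emph{Step 1: the extended graph.} For $B$ and then $r$ large, $\Pv(\om_o\ge r/B)\ge\e^{-2r/B}>\Pv(\CG_r(o)^c)$. On $\{\om_o\ge r/B\}\cap\CG_r(o)$, Proposition \ref{p:upper}(b) connects $o$ to arbitrarily high levels. Hence $\Pv(\CE)>0$.

By the Borel--Cantelli lemma, a.s.\ on $\CE$ both $\CG_r(o)$ and the conclusions of Proposition \ref{p:reach} hold for all large $r$. Take such an $r$ and any $t\ge r$. Propositions \ref{p:reach}(b) and \ref{p:upper}(b) give $T(t)\le T(r)+q(r)+D(r/2,t)$.

Conversely, take a path from $o$ to a vertex of level at least $t$. Let $x_0$ be its first vertex at which the accumulated length is at least $T(r)-q(r)$. By Proposition \ref{p:reach}(a), $x_0\in\Lambda_R(o)$. The rest of the path is thus an $R$-path from $o$. Its initial score is at most $3R$ by (G1), and its final score is at least $t$ by (G2). Proposition \ref{p:lower}(b) yields $T(t)\ge T(r)-q(r)+D(6R,t)$. With Lemma \ref{l:add}, we find that a.s.\ on $\CE$,
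\begin{equation}\label{eq:cauchy}
\big|(T(t)-m(t))-(T(r)-m(r))\big|\le Cq(r/C)\qquad\text{for all large $r$ and all }t\ge r.
\end{equation}
So $T(t)-m(t)$ is bounded for large $t$, and it converges if $b=0$.

\emph{Step 2: the finite graph.} Use the coupling of Claim \ref{cl:coupling}, and let $T_i,\CE_i$ refer to $G^{(i)}$. If $\CE_1$ fails, then by (G1) the component of $u$ is whp a copy of the finite component of $o$ and does not contain $v$. The same holds for $\CE_2$.

We now work on $\CE_1\cap\CE_2$. We say that a statement holds \emph{in the double limit} if the probability that it fails on this event tends to zero as first $n\to\infty$ and then $r\to\infty$. In the double limit the coupling succeeds, $\CG_r(u)\cap\CG_r(v)$ holds, and Proposition \ref{p:reach} applies in both copies.

For the upper bound, follow the paths of Proposition \ref{p:reach}(b) from $u$ and $v$. Continue with Proposition \ref{p:upper}(b) to level $\frac12\log n$. Join the two endpoints by Proposition \ref{p:upper}(c), with $t=(\frac12+\ve)\log n$ and $\ve$ small. This gives
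\[
d_L(u,v)\le T_1(r)+T_2(r)+2q(r)+2D(r/2,\tfrac12\log n)+2q(\sqrt{\log n}).
\]
In particular, the events $\{d_L(u,v)<\infty\}$ and $\CE_1\cap\CE_2$ agree whp.

For the lower bound, take a shortest path from $u$ to $v$. Let $x_0$ be its first vertex at which the accumulated length is at least $T_1(r)-q(r)$. By induction along the path, using (G1) and Proposition \ref{p:reach}(a), the segment up to $x_0$ is present in $G^{(1)}$ and lies in $\Lambda_R(u)$. This also shows that $x_0$ exists, since $v\notin\Lambda_R(u)$. Define $x_k$ in the same way, starting from $v$ and using $T_2$. The two boxes are disjoint, so $x_0$ precedes $x_k$. The \emph{middle segment} $\pi=(x_0,\dots,x_k)$ is an $R$-path from $u$, and its reversal is an $R$-path from $v$. By Proposition \ref{p:lower}(b) and (c), with $\delta=1$,
\[
d_L(u,v)\ge T_1(r)+T_2(r)-2q(r)+2D\Big(6R,\frac{\log n}{\rho(1+\rho)}\Big).
\]
Lemma \ref{l:add} now shows that, in the double limit,
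\[
\Big|d_L(u,v)-2m(\log n)-\sum_{i=1}^2\big(T_i(r)-m(r)\big)\Big|\le Cq(r/C).
\]
Taking $r$ large and fixed proves (i). If $b=0$, letting $r\to\infty$ proves (ii).

\emph{Step 3: the remarks around the theorem.} By Step 2, the probability that $u$ and $v$ lie in two different components of size at least $\ve n$ tends to zero. So the second largest component has size $o(n)$ in probability, and whp $u,v$ are connected only if both lie in the largest one.

Let $L$ be explosive. Then $m(\infty)<\infty$ by Lemma \ref{l:add}, and $T(\infty)=Y+m(\infty)$. An $L$-ball around $o$ of radius larger than $T(\infty)$ contains vertices of unbounded level, so it is infinite. One of smaller radius is finite by Proposition \ref{p:reach}(a). Hence $T(\infty)$ is the explosion time of $o$.
\end{proof}

\section{Lower bound: Proof of Proposition \ref{p:lower}}\label{s:lower}

\begin{proof}[Proof of part (a)]
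The integral of the upper bound in \eqref{eq:g} over the position of $y$ is at most $C_1W_xW_y$ for some $C_1$. Let $\om:=\log W^{(n)}$ and let $\sigma$ be a standard exponential variable. Then $\Ev[\e^{\sigma-\sigma^\eta}]<\infty$. By \eqref{eq:tailup} and $\eta>\gamma$, the expectation $\Ev[\e^{\om+\vp(\om)-\om^\eta}]$ is bounded uniformly in $n$. So we can choose $C_0$ with
\begin{equation}\label{eq:C0}
C_1\,\Ev\big[\e^{2\om-f(\om)}\big]\,\Ev\big[\e^{\sigma-\sigma^\eta}\big]\le\tfrac12\qquad\text{for all }n\le\infty.
\end{equation}
Consider the sum of $\exp(\om_{x_k}-\mu_k)$ over all $R$-paths from $u$ with $k\ge1$ edges. Integrating out the positions of $x_k,\dots,x_1$ gives at most the factor $C_1^k\prod_{i=1}^k\exp(\om_{x_{i-1}}+\om_{x_i})$. Multiplied by $\exp(\om_{x_k}-\mu_k)$, this equals
\[
\e^{-2R}\prod_{i=1}^kC_1\,\e^{2\om_{x_i}-f(\om_{x_i})}\,\e^{\sigma_i-\sigma_i^\eta}.
\]
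The choice of $x_0$ contributes a factor $C\e^R$. So the expected sum is at most $C\e^{-R}2^{-k}$. By Markov's inequality, with probability at least $1-C\e^{-R}$ the total over all $k\ge1$ is less than one. Then each term is less than one, which gives (G2).
\end{proof}

\begin{proof}[Proof of part (b)]
Write $\om_j:=\om_{x_j}$, $e_j:=\om_j^\eta+\sigma_j^\eta+C_0$ and $w:=\mu_{j-1}-\sigma_j+e_j$. Then $\mu_j=w+\om_j-\vp(\om_j)$, so (G2) says that $\vp(\om_j)\le w$. This has two consequences.

First, $\om_j/\rho_++\sigma_j\le\mu_{j-1}+e_j$. As $\eta<1$, this gives $\om_j+\sigma_j\le C(1+\mu_{j-1})$, and hence $e_j\le C(1+\mu_{j-1})^\eta$. Second, $\om_j\le\psi(w)$. Since $t-\vp(t)$ is increasing, $\mu_j\le w+\psi(w)-w=\psi(w)$. This proves \eqref{eq:rec}.

For the last statement, shift the indices so that $i=0$. Let $(z_j)$ be the orbit of the control $(\sigma_j)$ from $(1+\ve)t$. We show by induction that
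\[
z_j\ge\mu_j+\ve t\lambda^j.
\]
This holds for $j=0$. If it holds up to $j-1$, then $0\le\mu_{j-1}\le z_{j-1}\le2t\rho_+^{j-1}$. For $t\ge t_0(\ve)$, the error term in \eqref{eq:rec} is therefore at most
\[
C(3t)^\eta\lambda^{j-1}\le\ve t\lambda^{j-1}(1-\lambda/\rho_-).
\]
As $\psi'\ge\rho_-$, we get $z_j-\mu_j\ge\rho_-\cdot\ve t\lambda^{j-1}\cdot\lambda/\rho_-=\ve t\lambda^j$, completing the induction. So the marks form a control that leads from $(1+\ve)t$ to a level at least $\mu_j$. Its cost is the length of the segment.
\end{proof}

\begin{proof}[Proof of part (c)]
Whp the boxes around $u$ and $v$ are disjoint, so $k\ge1$. For a path $\pi$ as in the statement, put
\[
\Sigma(\pi):=\om_{x_0}+\om_{x_k}+\sum_{0<j<k}f(\om_{x_j})-\sum_{j=1}^k(\sigma_j-\sigma_j^\eta).
\]
We compute the expected sum of $\e^{-\Sigma(\pi)}$ as in part (a). The weights of the two endpoints cancel. Since $v$ is a uniform vertex, the requirement that $x_k=v$ or $x_k\in\Lambda_R(v)$ contributes a factor $C\e^R/n$. The expected sum over all $k$ is thus at most $C\e^{2R}n^{-1}\sum_k2^{-k}$.

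Put $N:=\rho^{-\delta}\log n$ and fix $\ve>0$ with $1+\ve<\rho^\delta$. By Markov's inequality, whp $\Sigma(\pi)\ge(1+\ve)N+1$ for all these paths. As $\sigma-\sigma^\eta\ge-1$, it follows that
\begin{equation}\label{eq:two}
\mu_i(\pi)+\mu_{k-1-i}(\bar\pi)\ge(1+\ve)N\qquad\text{for all }0\le i<k.
\end{equation}
Both initial scores are at most $3R$, so $\mu_{k-1}(\pi)\ge N$ for large $n$. Let $i\ge1$ be the first index with $\mu_i(\pi)\ge N/(1+\rho)$. By \eqref{eq:rec} and $\psi(t)/t\to\rho$, we have $\mu_i(\pi)\le(\rho+o(1))N/(1+\rho)$. Set
\[
t_1:=\min\{\mu_i(\pi),\rho N/(1+\rho)\},\qquad t_2:=N-t_1.
\]
Then $t_1/t_2\in[1/\rho,\rho]$, and \eqref{eq:two} gives $\mu_{k-1-i}(\bar\pi)\ge(1+\ve)N-t_1-o(N)\ge t_2$.
\end{proof}

\section{Upper bound: Proof of Proposition \ref{p:upper}}\label{s:upper}

\begin{proof}[Proof of part (a)]
Condition on the positions and weights of $u$ and $x$, and let $s,t'$ be as in (G3). Round them up to integers $\bar s,\bar t$. With the constant $C$ of \eqref{eq:g}, put
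\[
V:=C^{-1}\exp\big(\bar s+\vp(\bar t)+\bar t+R^\eta-3\big)\le C^{-1}\e^{t+t'}\le n.
\]
Call $y$ a candidate if $\|x-y\|^d\le V$ and $\bar t<\om_y\le\bar t+R$. A candidate satisfies $\|x-y\|^d\le W_xW_y/C$. So it is joined to $x$, by an edge of mark at least $\bar s$, with probability at least $\exp(-\bar s-CR^\gamma)$.

The allowed positions have volume at least $cV$. By \eqref{eq:taillow}, the number of such neighbours dominates a binomial or Poisson variable with mean at least $\exp(R^\eta-CR^\gamma)\ge R^2$. It is zero with probability at most $\e^{-R^2}$. There are at most $CR^2$ pairs $(\bar s,\bar t)$, and on average at most $C\e^R$ vertices $x$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of part (b)]
We may assume that $t'>t$. Take any control $s_1,\dots,s_k$ whose orbit $(z_j)$ from $(1-\ve)t$ ends at $z_k\ge t'$. All $z_j$ are positive, since an orbit that drops to zero or below never returns. By (G1), $t\le Br$. Put
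\[
\nu_j:=z_j+\ve t\lambda^j,\qquad R_j:=\lceil3Br\rho_+^j\rceil.
\]
Then $\nu_0=t$ and $\nu_j\le Br\rho_+^j$. As $\vp'\le1/\rho_-$, we have $\vp(\nu_j)\le z_{j-1}-s_j+\ve t\lambda^j/\rho_-$. For large $r$ and all $j\ge1$, we also have $R_{j-1}^\eta\le\ve t\lambda^{j-1}(1-\lambda/\rho_-)$. Hence
\begin{equation}\label{eq:follow}
s_j+\vp(\nu_j)+R_{j-1}^\eta\le\nu_{j-1}.
\end{equation}
Let $J\le k$ be the first index with $\nu_J\ge t'$, and lower $\nu_J$ to $t'$. Then \eqref{eq:follow} remains true, and $\nu_{j-1}+\nu_j\le\log n$ for all $j\le J$.

Starting from $x_0:=x$, we construct vertices $x_j\in\Lambda_{R_j}(u)$ with $\om_{x_j}\ge\nu_j$. Given $x_{j-1}$, apply (G1) and (G3) with $R=R_{j-1}$. By \eqref{eq:follow}, they provide a neighbour $x_j$ of level at least $\nu_j$, along an edge of mark at least $s_j$, with
\[
\|x_j-x_{j-1}\|^d\le\e^{\nu_{j-1}+\nu_j}\le\exp(2Br\rho_+^j).
\]
Thus $\|x_j-u\|^d\le(j+1)^d\exp(2Br\rho_+^j)\le\e^{R_j}$, and the construction continues. The walk $x_0,\dots,x_J$ reaches level $t'$ and has length at most $\sum_jq(s_j)$. Now take the infimum over controls.
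\end{proof}

\begin{proof}[Proof of part (c)]
Whp all levels are at most $\log n$. Condition on two distinct vertices $x,x'$ with such levels, and let $\bar t:=\lceil t\rceil$. Put $V:=n^{\ve/2}\exp(\bar t+\vp(\bar t))$. Since $(t+\vp(t))/t\to\tau-1$, we have $V\le n$ for large $n$.

Call $y$ a candidate if $\|y-x'\|^d\le V$ and $\bar t<\om_y\le\bar t+\log n$. A candidate satisfies $\|y-x'\|^d\le W_{x'}W_y/C$ and $\|y-x\|^d\le n\le W_xW_y/C$. So it is joined to both $x$ and $x'$, by edges of mark at least $\sqrt{\log n}$, with probability at least $n^{-o(1)}$. By \eqref{eq:taillow}, the number of such common neighbours dominates a binomial variable with mean $n^{\ve/2-o(1)}$. A union bound over $x$, $x'$ and $\bar t$ finishes the proof.
\end{proof}

\section{Reaching a high level: Proof of Proposition \ref{p:reach}}\label{s:reach}

\begin{proof}
Each event that we discard in this proof has probability at most $C\e^{-cr}$. We may assume that $\om_o<r$. Let $G^<$ be the subgraph of $G_\infty$ induced by the vertices of level less than $r$. Run Dijkstra's algorithm from $o$ in $G^<$ until $N:=\lceil\e^{4r}\rceil$ vertices are settled or the component is exhausted. Let $\CS$ be the set of settled vertices. If $|\CS|=N$, let $\zeta$ be the $L$-distance in $G^<$ from $o$ to the last of them. Otherwise put $\zeta:=\infty$. Every path in $G^<$ from $o$ of length less than $\zeta$ stays in $\CS$.

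\emph{Step 1: $\CS$ is not spread out too far.} By the Poisson tail bound, we may assume that each cube $\mathbf k+[0,1)^d$, $\mathbf k\in\Z^d$, contains at most $r+(d+1)\log(2+\|\mathbf k\|)$ vertices of $G^<$. Condition on these vertices and their weights. Let $V:=\e^{A_0r}$, and call an edge $xy$ long if $\|x-y\|^d>V$. If $\|x\|\le NV^{1/d}$, then summing \eqref{eq:g} over the cubes shows that the expected number of long edges of $G^<$ at $x$ is at most $C_{A_0}\,r\,\e^{2\alpha r}V^{1-\alpha}$.

When the algorithm settles a vertex, it inspects the edges to the unsettled vertices, and these edges have not been inspected before. As long as no long edge has been found, all settled vertices satisfy $\|x\|\le NV^{1/d}$. So for $A_0$ large, a long edge is found with probability at most $\e^{-r}$. We may therefore assume that $\CS\subseteq\Lambda_{A_1r}(o)$, where $A_1:=A_0+4d+1$, and that each cube contains at most $Cr$ vertices of $\CS$. By (G1), all vertices within two steps of $\CS$ then lie in $\Lambda_{A'r}(o)$, where $A':=A^2A_1$.

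\emph{Step 2: sprinkling.} Suppose that $|\CS|=N$. Then $\CS$ meets at least $N/(Cr)$ cubes. Choose one vertex of $\CS$ in each of them. The vertices of level at least $r$ form a Poisson process independent of $G^<$. In each of these cubes, count the vertices with level in $(r,2r]$ that are joined to the chosen vertex by an edge of mark at least $r$. By \eqref{eq:g} and \eqref{eq:taillow}, the counts are independent Poisson variables with means at least $\exp(-2r-\vp(r)-Cr^\gamma)\ge\e^{-3r}$. So we may assume that one of them is positive. Then
\begin{equation}\label{eq:sprinkle}
\text{a path in $\Lambda_{A'r}(o)$ of length at most $\zeta+q(r)$ joins $o$ to a vertex of level at least $r$.}
\end{equation}

\emph{Step 3: conclusion.} If $\zeta<\infty$, then $T(r)\le\zeta+q(r)$ by \eqref{eq:sprinkle}. If $\zeta=\infty$, then on $\CE$ some edge leaves $\CS$. It leads to a vertex of level at least $r$, so again $T(r)<\infty$. In both cases $T(r)-q(r)\le\min\{\zeta,T(r)\}$. A path from $o$ shorter than this minimum stays in $G^<$, and hence in $\CS$. This proves (a).

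If $T(r)\ge\zeta$, then (b) follows from \eqref{eq:sprinkle}. Suppose that $T(r)<\zeta$. A path from $o$ of length less than $\zeta$, stopped at its first vertex of level at least $r$, lies in $\CS$ except for that vertex. There are finitely many such paths, so one of them has length $T(r)$. This proves (b).

If $b>0$, then $L$-distances are attained, and $q(r)<2b$ for large $r$. Let $d_L(o,x)\le T(r)$, and remove the last two edges of a shortest path from $o$ to $x$. What remains is empty or shorter than $T(r)-q(r)$. So $x$ is within two steps of $\CS$, which proves (c).
\end{proof}

\section{Edge-lengths bounded away from zero}\label{s:periodic}

When $b>0$, the error $Cq(r/C)$ in Section \ref{s:key} does not vanish, and we have to count edges exactly. The new point, in Step 3 below, is that after a bounded number of steps the score of a path is almost matched by the level of an actual vertex.

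\begin{proof}[Proof of Theorem \ref{th:periodic}]
Throughout, $\delta>0$ is small and fixed, and the constants in $O(\delta)$ are absolute.

\emph{Step 1: the function $\Psi$.} We work a.s.\ on $\CE$. Put $\Theta(\xi):=T(\rho^\xi)-\hM(\xi)$. For large $\xi$ and all $\xi'\ge\xi$, Propositions \ref{p:reach}(c) and \ref{p:upper}(b) give $T(\rho^{\xi'})\le T(\rho^\xi)+D(\rho^{\xi-\delta},\rho^{\xi'})$. By Corollary \ref{c:D},
\begin{equation}\label{eq:mono}
\Theta(\xi')\le\Theta(\xi)+b\lceil\xi'-\xi+2\delta\rceil+2\delta.
\end{equation}
Define
\[
\Psi(\xi):=\liminf_{k\to\infty}\big(T(\rho^{k+\xi})-M_k\big)=\liminf_{k\to\infty}\big(\Theta(k+\xi)-bk\big).
\]
This is finite by \eqref{eq:cauchy} and the boundedness of $m(\rho^\xi)-M_{\lfloor\xi\rfloor}$. It is non-decreasing, and $\Psi(\xi+1)=\Psi(\xi)+b$.

Let $\xi''<\xi$. Apply \eqref{eq:mono} to $k+\xi$ and $k'+\xi''$, with $k'>k$ large and $2\delta\le\xi-\xi''$. Letting $\delta\to0$, we obtain $\limsup_{k'}(T(\rho^{k'+\xi''})-M_{k'})\le\Psi(\xi)$. So the limit defining $\Psi$ exists at every continuity point. Using finitely many continuity points and the monotonicity of $T$, we conclude that for all large $\xi$,
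\begin{equation}\label{eq:sandwich}
\Psi(\xi-\delta)-\delta\le\Theta(\xi)\le\Psi(\xi+\delta)+\delta.
\end{equation}
The function $Z$ is non-decreasing and satisfies $Z(\theta+1)=Z(\theta)+2b$. Being monotone, it has at most countably many fixed points of discontinuity.

From now on we use the coupling from the proof of Theorem \ref{th:main}, and all statements hold in the double limit. In particular, \eqref{eq:sandwich} holds in both copies for all $\xi\ge\log_\rho r$. Write $\kappa_n:=\log_\rho\log n=K_n+\theta_n$.

\emph{Step 2: upper bound.} Let $\rho^{\xi'}\le\frac12\log n$ with $\xi'=\kappa_n+O(1)$. Choose $\xi\in[\log_\rho r,\log_\rho r+1)$ such that $\xi'-\xi+2\delta$ is an integer. By Proposition \ref{p:reach}(c), an optimal path for $T_1(\rho^\xi)$ lies in $\Lambda_{Cr}(o)$, so it is present in $G_n$. By Proposition \ref{p:upper}(b), Corollary \ref{c:D} and \eqref{eq:sandwich}, the $L$-distance from $u$ to level $\rho^{\xi'}$ is at most
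\begin{equation}\label{eq:target}
\begin{aligned}
T_1(\rho^\xi)+D(\rho^{\xi-\delta},\rho^{\xi'})&\le\hM(\kappa_n)+\Psi_1(\xi+\delta)+b(\xi'-\xi+2\delta)+O(\delta)\\
&=\hM(\kappa_n)+\Psi_1(\xi'+3\delta)+O(\delta).
\end{aligned}
\end{equation}
The same holds for $v$, with $\Psi_2$.

Take any $\xi_1,\xi_2$ with $\rho^{\xi_1}+\rho^{\xi_2}=\rho^\delta\log n$ and $|\xi_1-\xi_2|\le1$. By symmetry, suppose that $\xi_1\le\xi_2$. Go from $u$ to a vertex $x$ of level at least $t_1:=\min\{\rho^{\xi_1},\frac12\log n\}$, and from $v$ to a vertex $x'$ of level at least $\rho^{\xi_2-1}$. For small $\delta$,
\[
\rho^{\xi_2-1}\le\frac{\rho^\delta\log n}{1+\rho}\le t_1\le\frac{\log n}2,\qquad t_1+\rho^{\xi_2}\ge\frac{1+\rho^\delta}2\log n.
\]
Since $1/(\tau-1)=\rho/(1+\rho)$, Proposition \ref{p:upper}(c) applies with $t:=(1+\ve)\log n-t_1$, for some small $\ve=\ve(\delta)$. Hence $d_L(x,x')\le2b+\delta$. By \eqref{eq:target} and $\Psi_2(\xi-1)=\Psi_2(\xi)-b$,
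\[
d_L(u,v)\le2\hM(\kappa_n)+b+\Psi_1(\xi_1+3\delta)+\Psi_2(\xi_2+3\delta)+O(\delta).
\]
Taking the infimum over $\xi_1,\xi_2$ gives
\begin{equation}\label{eq:Zup}
d_L(u,v)\le2\hM(\kappa_n)+Z(\kappa_n+4\delta)+O(\delta)=2M_{K_n}+Z(\theta_n+4\delta)+O(\delta).
\end{equation}

\emph{Step 3: lower bound.} Let $R:=A'r$, and let $\pi=(x_0,\dots,x_k)$ be the middle segment of a shortest path from $u$ to $v$, as in the proof of Theorem \ref{th:main}. Let $i$ and $t_1=\rho^{\xi_1}$, $t_2=\rho^{\xi_2}$ be given by Proposition \ref{p:lower}(c).

Choose a constant $B\ge1$ with $3A'\le(\rho^{\delta/2}-1)B$. By \eqref{eq:cauchy} and Lemma \ref{l:add}, $T_1(Br)-T_1(r)$ is bounded by a constant that depends on $B$ but not on $r$. So we can fix an integer $J$, independent of $r$, with
\begin{equation}\label{eq:J}
T_1(r)-q(r)+Jb\ge T_1(Br).
\end{equation}
Put $R':=A^JR$. By (G1), all walks from $x_0$ with at most $J$ steps stay in $\Lambda_{R'}(u)$, and their vertices have level at most $R'$. By \eqref{eq:rec}, $\mu_j$ and $\sigma_j$ are $O(r)$ for $j\le J$. In particular $i>J$ for large $n$.

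For $0\le j\le J$, consider the $j$-step walks from $x_0$ whose $l$th edge has mark at least $\sigma_l$ for each $l\le j$. Let $\om^*_j$ be the largest level of an endpoint of such a walk. As $\pi$ itself qualifies, $\om_j^*\ge\om_{x_j}$. Moreover,
\[
\vp(\om_j^*)\ge\om^*_{j-1}-\sigma_j-(R')^\eta\qquad\text{for }1\le j\le J.
\]
This is trivial if the right-hand side is negative. Otherwise it follows from (G3), applied at the endpoint of a walk that attains $\om_{j-1}^*$. Since $t-\vp(t)$ is increasing, \eqref{eq:score} telescopes:
\[
\mu_J\le2R+\om_0^*+\sum_{j=1}^J\big(\om_j^*-\vp(\om_j^*)-\sigma_j\big)+O(r^\eta)\le2R+\om_J^*+O(r^\eta)\le\om_J^*+3R.
\]

Define $\xi$ by $\rho^\xi:=\max\{\om_J^*,Br\}$. Then $\mu_J\le\rho^{\xi+\delta/2}$ by the choice of $B$. We claim that the part of the shortest path from $u$ to $x_J$ has length at least $T_1(\rho^\xi)$. It is at least $T_1(Br)$ by \eqref{eq:J}. It is at least $T_1(\om_J^*)$ because replacing $(x_0,\dots,x_J)$ by a walk that attains $\om_J^*$ does not increase the length, and the resulting walk is present in $G^{(1)}$.

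By Proposition \ref{p:lower}(b), the part from $x_J$ to $x_i$ has length at least $D(\rho^{\xi+\delta},\rho^{\xi_1})$. With Corollary \ref{c:D} and \eqref{eq:sandwich}, the length from $u$ to $x_i$ is therefore at least
\[
\hM(\kappa_n)+\Psi_1(\xi-\delta)+b\lceil\xi_1-\xi-\delta\rceil-O(\delta)\ge\hM(\kappa_n)+\Psi_1(\xi_1-2\delta)-O(\delta).
\]
The same bound, with $\Psi_2$ and $\xi_2$, holds for the part from $v$ to $x_{i+1}$. The edge $x_ix_{i+1}$ has length at least $b$. Since $\rho^{\xi_1}+\rho^{\xi_2}=\rho^{\kappa_n-\delta}$ and $|\xi_1-\xi_2|\le1$, we obtain
\begin{equation}\label{eq:Zlow}
d_L(u,v)\ge2M_{K_n}+Z(\theta_n-3\delta)-O(\delta).
\end{equation}

The bounds \eqref{eq:Zup} and \eqref{eq:Zlow} do not involve $r$, so they hold whp on $\CE_1\cap\CE_2$. Let $\theta_n\to\theta$ and then $\delta\to0$.
\end{proof}

\section{Extension to scale-free percolation}\label{s:sfp}

In SFP \cite{DHH}, the sites of $\Z^d$ carry i.i.d.\ weights $\widetilde W_x\ge1$ whose tail is regularly varying with index $-(\widetilde\tau-1)$. Nearest neighbours are always joined. Other pairs are joined independently with probability $1-\exp(-\widetilde\lambda\,\widetilde W_x\widetilde W_y|x-y|^{-\widetilde\alpha})$, where $|\cdot|$ is the Euclidean norm, $\widetilde\lambda>0$ and $\widetilde\alpha>d$. Put
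\[
W:=\widetilde W^{d/\widetilde\alpha},\qquad\alpha:=\widetilde\alpha/d,\qquad\tau-1:=\widetilde\alpha(\widetilde\tau-1)/d.
\]
Then $W$ has a tail as in Assumption \ref{as:W}, and \eqref{eq:g} holds. The graph itself plays the role of both $G_n$ and $G_\infty$, and $\CE$ always occurs.

\begin{proof}[Proof of Theorem \ref{th:models} for SFP]
Integrals over positions become sums over sites, with the same bounds, and the binomial counts become sums of independent indicators. Claim \ref{cl:coupling} holds because disjoint boxes are independent. Three arguments need a change.

\emph{Proposition \ref{p:lower}(c).} Now $v$ is not random. However, a path with $k$ edges from $\Lambda_R(0)$ to $\Lambda_R(v)$ contains an edge $xy$ with $\|x-y\|\ge n^{1/d}/(2k)$. By \eqref{eq:g}, this edge has probability at most $C(2k)^dW_xW_y/n$. Sum over the index of this edge, and sum over the positions of the vertices by working inwards from both ends. The expected sum of $\e^{-\Sigma(\pi)}$ is then at most $C\e^{2R}n^{-1}\sum_kk^{d+1}2^{-k}$, which suffices.

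\emph{Proposition \ref{p:upper}(c).} We apply it only to endpoints of the walks built in the proof of Proposition \ref{p:upper}(b). These walks have $O(\log\log n)$ steps, because $\nu_j\ge\ve t\lambda^j$, and each step satisfies $\|x_j-x_{j-1}\|^d\le n$. So it is enough to treat $x,x'\in\Lambda_{(1+\ve/2)\log n}(0)$, with $\ve$ as in part (c). Whp all levels in this box are at most $2\log n$. Candidates satisfy $\|y-x\|^d\le Cn^{1+\ve/2}\le W_xW_y/C$, and the proof goes through.

\emph{Proposition \ref{p:reach}.} Replace each weight of level at least $r$ by an independent copy of $W$ conditioned on $\log W<r$. Let $G'$ be the graph built from the new weights and the same variables $U_{xy},\sigma_{xy}$. The connection probability is increasing in the weights, so $G'$ is a subgraph of the original graph, and it contains $G^<$. Moreover, $G'$ is independent of the set of sites of level at least $r$.

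Run Dijkstra's algorithm in $G'$ instead of $G^<$. Step 1 is unchanged, and $|\CS|=N$ because $G'$ is connected. With probability at least $1-(1-\e^{-2r})^N$, the set $\CS$ contains a site of level at least $r$. This gives \eqref{eq:sprinkle}, and Step 3 is unchanged.
\end{proof}

\section{Hyperbolic random graphs}\label{s:hrg}

Fix $\alpha_H\in(1/2,1)$ and $C_H\in\R$, and let $R_H:=2\log n+C_H$. In the HRG \cite{Kri}, $n$ independent points are placed in the hyperbolic disk of radius $R_H$. They have uniform angles, and their radii have density proportional to $\sinh(\alpha_Hr)$. In the threshold version, two points are joined if their hyperbolic distance $d_H$ is at most $R_H$. At temperature $T_H\in(0,1)$, they are joined independently with probability $(1+\e^{(d_H-R_H)/(2T_H)})^{-1}$.

\begin{proof}[Proof of Theorem \ref{th:models} for HRG]
Map a point with angle $\phi$ and radius $r$ to the position $n\phi/(2\pi)$ on the circle of length $n$, and give it the weight $\e^{(R_H-r)/2}$. For $1\le w\le\e^{R_H/2}$,
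\[
\Pv(W^{(n)}>w)=\frac{\sinh^2(\alpha_H(R_H/2-\log w))}{\sinh^2(\alpha_HR_H/2)}.
\]
This is at most $w^{-2\alpha_H}$, and it equals $(1-o(1))w^{-2\alpha_H}$ uniformly in $w\le n^{1/(2\alpha_H)}$. The densities converge pointwise, and hence in total variation. So Assumption \ref{as:W} and \eqref{eq:R} hold with $\tau=2\alpha_H+1$ and $\ell\equiv1$.

We use two known facts about this mapping, from \cite{BKL1} and \cite[Section 9]{KL}. First, the connection probabilities satisfy \eqref{eq:g} with $d=1$. Here $\alpha=1/T_H$, while any $\alpha>1$ works in the threshold version. Second, for fixed weights $w,w'$ and almost every fixed displacement $\Delta$, they converge to
\[
h(\Delta,w,w')=\Big(1+\big(\pi\e^{C_H/2}|\Delta|/(ww')\big)^{1/T_H}\Big)^{-1}\qquad\text{or}\qquad h(\Delta,w,w')=\ind\{\pi\e^{C_H/2}|\Delta|\le ww'\},
\]
respectively. Both limits satisfy \eqref{eq:g}. Bounded convergence gives the last part of Assumption \ref{as:g}, so Theorems \ref{th:main}--\ref{th:periodic} apply.
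\end{proof}

\end{document}
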